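\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Microwave shielding at any ellipticity without a static field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shielding polar molecules with strongly elliptical microwaves has so far relied on a static electric field.
We show that linearly polarized auxiliary tones of arbitrary phase can replace this field at every ellipticity, including exactly linear polarization.
One auxiliary tone closes the shielding barrier in all directions, and a second removes the attractive well outside it.
Within the rotating-wave model, we prove explicit bounds on the barrier and on the gap to all other channels,
and show that the energy-integrated loss below the barrier vanishes faster than any power of the adiabatic parameter.
\end{abstract}
\maketitle

Dense gases of polar molecules give access to strongly dipolar quantum matter~\cite{review}, provided that the molecules survive their collisions.
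A pair that reaches short range is usually lost, so experiments use external fields to create a repulsive barrier at long range.
This shielding has made it possible to cool molecules to Fermi degeneracy~\cite{Schindewolf} and to Bose-Einstein condensation~\cite{Bigagli}.

The barrier can be produced by a static field tuned near a F\"orster resonance~\cite{Quemener}, or by blue-detuned, circularly polarized microwaves~\cite{KH18,Lassabliere}.
Outside the microwave barrier lies an attractive well, whose bound states cause three-body recombination~\cite{Stevenson}.
The well disappears if the first-order dipolar interaction is canceled.
Gorshkov \emph{et al.}\ proposed to cancel it with a static field~\cite{Gorshkov}, and double microwave shielding does so with a second, linearly polarized tone~\cite{Bigagli,Double}.
Bound states can also be avoided by circular dressing of the $n=1\to2$ transition~\cite{Dutta}.

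Circular polarization is hard to produce inside an apparatus, and single-tone shielding deteriorates quickly with the ellipticity angle $\xi$, which runs from $0$ (circular) to $\pi/4$ (linear)~\cite{KH19}.
Karman showed that a tilted static field of about 1~kV/cm restores shielding of RbCs up to $4\xi/\pi\approx0.8$~\cite{Karman20}.
Wang \emph{et al.}\ recently reached all $\xi$ by adding microwaves to F\"orster shielding~\cite{Wang}.
Their scheme needs a static field of $3.25\,b/\mu$, for rotational constant $b$ and dipole moment $\mu$.
Their calculations find no bound states, but a well remains for $\xi\gtrsim5^\circ$.
Without a static field, Deng \emph{et al.}\ have formulated a Floquet theory for two tones of general ellipticity and tilt, and noted that it extends to more tones~\cite{Deng}.
Their numerical examples have $\xi\le5^\circ$.

Here we remove both the static field and the well, for all $\xi$.
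We drive the $n=0\to1$ transition with up to three tones, polarized as
\begin{equation}
\bm e_1=\hat{\bm x}\cos\alpha+i\hat{\bm y}\sin\alpha,\quad
\bm e_2=\hat{\bm z},\quad \bm e_3=i\hat{\bm y},
\label{eq:pol}
\end{equation}
where $\alpha=\pi/4-\xi$.
Tone 1 is the given elliptical field, and the auxiliary tones lie along its normal and its minor axis.
Each tone may carry an arbitrary constant phase.
We set $\hbar=1$ and measure energies in a freely chosen unit $\Delta$.
The blue detunings and Rabi frequencies are
\begin{equation}
\Delta_k=D_k-\varepsilon,\quad \Omega_k=2t_kD_k,\quad D_k=1,5,9,
\label{eq:settings}
\end{equation}
where the $t_k$ are mixing amplitudes and $\varepsilon$ is the light shift, defined below.
Distances enter through $g=(R_C/R)^3$, with $R_C^3=\mu^2/(12\pi\epsilon_0\Delta)$.
Let $R_*$ be the radius where $g=2/3$, and let $U(\bm R)$ be the adiabatic potential of the entrance channel, measured from its threshold.
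We prove three statements, each valid for every $\xi\in[0,\pi/4]$.

(i) With two tones at the fixed amplitudes $t_1=0.1$ and $t_2=0.105$,
\begin{equation}
U\ge U_*=0.0035\quad\text{on the whole sphere }R=R_*.
\label{eq:two}
\end{equation}
For all $R\ge R_*$, every other adiabatic potential is at least $0.08$ away from $U$.

(ii) With three tones and $t_1\cos\alpha=0.1$, there are amplitudes $t_2\in[0.09,0.11]$ and $t_3\in[0,0.12]$, independent of the phases, such that
\begin{equation}
U(\bm R)\ge\frac{1}{100}\left(\frac{R_C}{R}\right)^6\quad\text{for all }R\ge R_*.
\label{eq:three}
\end{equation}
The barrier is thus at least $U_*=1/225$, and there is no well.
Every other adiabatic potential is at least $0.1$ away.

(iii) Let $\eta=(2m_r\Delta R_C^2)^{-1/2}\propto\Delta^{-1/6}$, where $m_r$ is the reduced mass.
Let $\mathcal N(E)$ be the total loss probability at collision energy $E$, summed over partial waves.
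In both schemes, for any $E_1<U_*$, any integer $j$, and $\eta\le1$,
\begin{equation}
\int_0^{E_1}\mathcal N(E)\,dE\le C_j\,\eta^{\,j}.
\label{eq:loss}
\end{equation}
The constant $C_j$ does not depend on $\xi$, the phases, or the physics inside $R_*$.
The loss includes reaching short range, transitions to other dressed states, and exchange of photons between tones.

The mechanism is as follows.
Resonant dipolar exchange repels the molecules only through the part of the polarization that is perpendicular to the intermolecular axis.
A linear tone therefore leaves a hole along its own direction.
Tones at different frequencies contribute additively to lowest order, whatever their phases, so each can cover the hole of another.
The difficulty is that beating between the tones creates infinitely many channels, above as well as below the entrance channel.
The spacing in Eq.~\eqref{eq:settings} keeps all of them away until the barrier has formed.

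We use the same model as Ref.~\cite{Deng}: rigid rotors with $n\le1$, in the rotating-wave approximation and without hyperfine structure.
States with $n=1$ are written as vectors in $\mathbb C^3$, and $P_1$ projects onto them.
In the frame rotating with tone 1, a molecule has the Hamiltonian
\begin{align}
h(\tau)&=-\varepsilon|0\rangle\langle0|-P_1+|\bm f\rangle\langle0|+|0\rangle\langle\bm f|,\nonumber\\
\bm f(\tau)&=\sum_k f_k\bm e_k\,e^{-i(D_k-1)\tau},\qquad f_k=t_kD_k.
\end{align}
We work in the Floquet space of functions of period $\pi/2$ in the time $\tau$~\cite{Sambe}.
Inner products include a time average, and a bar also denotes this average.
The operator $N=i\partial_\tau$ has spectrum $4\mathbb Z$.
We label the harmonics of a vector function by the eigenvalues $\nu=\ldots,-7,-3,1,5,\ldots$ of $D=N+1$.

Exchange-symmetric pair states form three blocks, with zero, one, or two rotational excitations.
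The dipole-dipole interaction acts only on the middle block, $(|0,\bm x\rangle+|\bm x,0\rangle)/\sqrt2$, where it multiplies $\bm x$ by $gT$.
The matrix $T=1-3\hat{\bm R}\hat{\bm R}^{\mathsf T}$ has eigenvalues $1,1,-2$.
The adiabatic potentials are the eigenvalues of
\begin{equation}
M(\bm R)=h\otimes1+1\otimes h+gT-N.
\end{equation}

We first determine the dressed state of one molecule.
All estimates are made for amplitudes that satisfy
\begin{gather}
t_1\cos\alpha\le0.1,\qquad t_2\le0.11,\nonumber\\
t_y\equiv(t_1^2\sin^2\alpha+t_3^2)^{1/2}\le0.12.
\label{eq:box}
\end{gather}
In particular $t_1^2\le0.02$.
Only tones 1 and 3 are not orthogonal, and their overlap is
$c=f_1f_3\sin\alpha\le\frac92t_y^2\le0.0648$.
We define $q_k=f_k\sum_lf_l|\bm e_k^\dagger\bm e_l|$, so that
$q_1=f_1^2+c<0.085$, $q_2=f_2^2$, and $q_3=f_3^2+c$.
Then
\begin{align}
q&\equiv\sum_kq_k\le0.01+25t_2^2+82t_y^2<1.5,\nonumber\\
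\varepsilon_0&\equiv t_1^2+5t_2^2+9t_3^2\le0.2001.
\end{align}

The state $u|0\rangle+|\bm v\rangle$ has zero quasienergy if
\begin{equation}
\bm v=D^{-1}\bm fu,\quad (B-N)u=\varepsilon u,\quad B=\bm f^\dagger D^{-1}\bm f.
\label{eq:single}
\end{equation}
The operator $B$ preserves the sector $N\in8\mathbb Z$.
Its norm is at most $q$, both in the Hilbert-space norm and in the norm $\|\cdot\|_1$ that sums the moduli of the Fourier coefficients.
Hence $B-N$ has exactly one eigenvalue in $[-q,q]$ in this sector.
This eigenvalue defines $\varepsilon$.
Its eigenvector varies continuously with the amplitudes and gives the state $|0\rangle$ when they vanish.

Applied to the constant function, $B$ gives $\varepsilon_0$ plus two harmonics of moduli $c$ and $c/9$, whose sum is at most $0.072$.
It follows that $|\varepsilon-\varepsilon_0|\le0.072$.
Writing $u=\bar u+u'$, the nonconstant part of Eq.~\eqref{eq:single} gives
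$(8-|\varepsilon|-q)\|u'\|_1\le0.072|\bar u|$.
We may therefore take $\bar u=1$.
Using also the constant part of the equation, we find
\begin{equation}
\|u'\|_1<0.012,\qquad|\varepsilon-\varepsilon_0|\le0.012c<0.001,
\end{equation}
so that $0\le\varepsilon\le0.201$.

The pair problem involves the vector $\bm a=u\bm v/\overline{u^2}$.
It is close to $\bm a^0=D^{-1}\bm f$, whose harmonics are $t_k\bm e_k$ at $\nu=D_k$, and the two are equal when $c=0$.
The components $a_x$ and $a_y$ contain only $\nu\in1+8\mathbb Z$, while $a_z$ contains only $\nu\in5+8\mathbb Z$, where $|\nu|\ge3$.
The $x$, $y$, and $z$ components of $\bm v-\bm a^0=D^{-1}\bm fu'$ thus have norms at most $0.012$ times $0.1$, $\sqrt{82}\,t_y$, and $5t_2/3$, respectively.
Since $|u/\overline{u^2}-1|<0.013$ at all times,
\begin{gather}
\|a_x-a^0_x\|<0.003,\qquad\|a_y-a^0_y\|<0.015,\nonumber\\
\|a_z-a^0_z\|<0.004.
\label{eq:aerr}
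\end{gather}

These estimates let us cancel the first-order interaction, which is proportional to $\langle\bm a|T|\bm a\rangle$, in all directions at once.
Because $T$ is real and traceless, it suffices that $\mathrm{Re}\langle a_i|a_j\rangle\propto\delta_{ij}$.
The $xz$ and $yz$ elements vanish because the harmonics involved are disjoint.
A shift of time and a common phase of the $n=1$ states bring the phases of tones 1 and 3 to those of Eq.~\eqref{eq:pol}, and the phase of tone 2 does not enter $B$.
The Fourier coefficients of $u$ and $a_x$ are then real and those of $a_y$ imaginary, so the $xy$ element vanishes too.

To equalize the diagonal elements, fix $t_1\cos\alpha=0.1$, which gives $0.097<\|a_x\|<0.103$.
By Eq.~\eqref{eq:aerr}, $\|a_z\|-\|a_x\|$ is negative at $t_2=0.09$ and positive at $t_2=0.11$.
Likewise, $\|a_y\|-\|a_x\|$ is positive at $t_y=0.12$.
It is nonpositive at $t_3=0$, where $\bm a=\bm a^0$.
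The two-dimensional intermediate value theorem of Poincar\'e and Miranda gives a pair $(t_2,t_3)$ at which both differences vanish.
These are the amplitudes in (ii).
For linear polarization $c=0$, and one can simply take $t_1=t_2=t_3=0.1$.

We now turn to two molecules, and look for eigenvalues $E$ of $M$ in the window $I=[-0.1,0.35]$.
We set aside the time-independent state $|00\rangle$, and eliminate its other harmonics and the doubly excited block exactly.
What remains of $E-M$ on the middle block is $L(E)-gT$, with
\begin{align}
L(E)&=D+E+\varepsilon-Y_0-Y_2,\\
\langle\bm x|Y_0|\bm x\rangle&=2\sum_{m\ne0}\frac{\big|\sum_kf_k\bm e_k^\dagger\bm x_{4m+D_k}\big|^2}{E+4m+2\varepsilon},\nonumber\\
\langle\bm x|Y_2|\bm x\rangle&=2\sum_{s\in2+4\mathbb Z}\frac{\big|\mathrm{Sym}\sum_kf_k\bm e_k\otimes\bm x_{s-D_k}\big|^2}{E+s}.\nonumber
\end{align}
Here $\bm x_\nu$ are the harmonics of $\bm x$, and Sym projects onto symmetric tensors.
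Where $L(E)-gT$ is invertible, $E$ is an eigenvalue of $M$ if and only if
\begin{equation}
E=S(E)\equiv2\langle\bm f|[L(E)-gT]^{-1}|\bm f\rangle-2\varepsilon.
\label{eq:secular}
\end{equation}
Such an eigenvalue is simple, because the amplitude of the state set aside determines the whole eigenvector.
At $g=0$, the product of two dressed states is an eigenvector with $E=0$, which gives the exact relations
\begin{equation}
L(0)\bm a=\bm f,\qquad\langle\bm f|\bm a\rangle=\varepsilon.
\label{eq:exact}
\end{equation}

Next we bound $L$ by functions of $\nu$ alone.
The numerators in $Y_0$ sum to at most $q\|\bm x\|^2$, and those with $m>0$ involve only $\nu\ge5$.
Each numerator in $Y_2$ is at most $\sum_kq_k|\bm x_{s-D_k}|^2$.
Keeping the terms of one sign at a time gives $L^-\le L\le L^+$, where
\begin{align}
L^-&=\nu+E+\varepsilon-\rho\,1_{\nu\ge5}-\sum_k\Big[\frac{2q_k}{E+\nu+D_k}\Big]_+,\nonumber\\
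L^+&=\nu+E+\varepsilon+\rho+\sum_k\Big[\frac{-2q_k}{E+\nu+D_k}\Big]_+.
\end{align}
Here $[x]_+=\max(x,0)$, and $\rho=2q/(4-2\varepsilon-|E|)<0.93$.
For $\nu>0$ and $E\in I$, the sum in $L^-$ is largest at $\nu=1$ and $E=-0.1$.
It exceeds $\varepsilon$ by at most
\begin{equation*}
0.053t_1^2+3.48t_2^2+7.37t_3^2+1.26c+0.001<0.232.
\end{equation*}
The sum in $L^+$ is at most $2q_1/1.65$ for $\nu=-3$, and at most $2q/1.65$ for $\nu\le-7$.
Throughout $I$, therefore,
\begin{align}
L^-&\ge\nu+E-0.232-0.93\cdot1_{\nu\ge5}>\tfrac23&&(\nu>0),\nonumber\\
L^+&<-1.4&&(\nu<0).
\label{eq:signs}
\end{align}

Call a self-adjoint operator \emph{split} if it differs from $D$ by a bounded operator, and its quadratic form is uniformly positive on the subspace $\nu>0$ and uniformly negative on $\nu<0$.
A split operator $K$ is invertible.
Indeed, the off-diagonal blocks drop out of $\mathrm{Re}\langle\mathrm{sgn}(D)\bm x|K\bm x\rangle$, which is therefore at least a positive constant times $\|\bm x\|^2$.
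If $K_0\le K_1$ are both split, so is $K_s=K_0+s(K_1-K_0)$ for $0\le s\le1$.
Since $\partial_sK_s^{-1}=-K_s^{-1}(K_1-K_0)K_s^{-1}\le0$, we obtain
\begin{equation}
K_0^{-1}\ge K_1^{-1}.
\label{eq:mono}
\end{equation}
This inequality takes the place of the variational principle, which does not apply because there are channels on both sides of the entrance channel.

By Eq.~\eqref{eq:signs}, $L-gT$ and $L^\pm-gT$ are split for all $g\le2/3$ and $E\in I$.
Thus $S$ is continuous on $I$.
It is decreasing because $dL/dE>0$, so $M$ has at most one eigenvalue in $I$.
Comparison with $L^--gT$ gives
\begin{equation}
S(0.25)\le2\Big(\frac{t_1^2}{0.35}+\frac{25t_2^2}{3.42}+\frac{81t_3^2}{7.42}\Big)-2\varepsilon<0.19.
\end{equation}
Consequently, whenever $S(E)\ge E$ for some $E\in[-0.1,0.25)$, the eigenvalue exists and lies in $[E,0.25)$.
We verify this below for all $g\le2/3$.
The eigenvalue is then continuous in $\bm R$ and vanishes at $g=0$, so it is $U$.

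For a lower bound on $S$, let $0\le E\le0.01$.
In this range $dL/dE\le1+3/3.588^2+3/1.99^2<2$.
With $X=gT-2E$ and $L_0=L(0)$, we have
\begin{equation*}
L(E)-gT\le L_0-X\le L^+(0)-X,
\end{equation*}
and all three operators are split.
Substituting $\bm f=(L_0-X)\bm a+X\bm a$ from Eq.~\eqref{eq:exact} gives
\begin{multline*}
\langle\bm f|(L_0-X)^{-1}|\bm f\rangle-\varepsilon\\
=\langle\bm a|X|\bm a\rangle+\langle X\bm a|(L_0-X)^{-1}|X\bm a\rangle.
\end{multline*}
Applying Eq.~\eqref{eq:mono} once on each side of this identity yields
\begin{equation}
S(E)\ge2\sum_\nu\bm a_\nu^\dagger\Big[X+\frac{X^2}{\ell_\nu-X}\Big]\bm a_\nu.
\label{eq:master}
\end{equation}
Here $\ell_\nu$ is the value of $L^+$ at $E=0$.
For $\nu>0$ it equals $\nu+\Lambda$, with $\Lambda=\varepsilon+q/(2-\varepsilon)<1.04$.
In addition, $\ell_{-3}<-1.87$, and $\ell_\nu<-4.46$ for $\nu\le-7$.
Equation~\eqref{eq:master} accounts for all Floquet channels, yet contains only $3\times3$ matrices.

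For the two-tone scheme, $\bm a=\bm a^0$ and $\Lambda<0.213$.
Let $w_k=|\bm e_k\cdot\hat{\bm R}|^2$, so that $w_1+w_2\le1$ for every $\xi$.
The right side of Eq.~\eqref{eq:master} is linear and decreasing in $w_1$ and $w_2$, so we need only check $(w_1,w_2)=(1,0)$ and $(0,1)$.
The term linear in $X$ alone gives $S(0)>-0.017$.
Hence $-0.017\le U<0.25$ for all $g\le2/3$, and $U$ is at least $0.08$ from the ends of $I$.

Now take $g=2/3$ and $E=0.0035$.
On vectors perpendicular and parallel to $\hat{\bm R}$, the bracket in Eq.~\eqref{eq:master} is at least $1.446$ and $-0.637$ for $\nu=1$.
For $\nu=5$ it is at least $0.755$ and $-1.067$.
The two cases give
\begin{align*}
2(-0.637t_1^2+0.755t_2^2)&>0.0039,\\
2(1.446t_1^2-1.067t_2^2)&>0.0053.
\end{align*}
Both exceed $E$, which proves (i).

For the three-tone scheme, take $E=g^2/100$.
The three components of $\bm a$ have a common norm between $0.097$ and $0.103$, and $\langle\bm a|T|\bm a\rangle=0$.
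The term linear in $X$ is therefore $-2E\|\bm a\|^2\ge-0.00064g^2$.
The eigenvalues of $X$ are $g(1-g/50)$ and $-g(2+g/50)$.
For $\nu>0$, both satisfy $X^2/(\ell_\nu-X)\ge0.97g^2/(\nu+1.04)$.
By Eq.~\eqref{eq:aerr}, a weight of at least $0.097^2-0.015^2>0.0091$ is carried by each of $a_x$ at $\nu=1$, $a_z$ at $\nu=5$, and $a_y$ at $\nu\in\{1,9\}$.
The positive harmonics thus contribute at least
\begin{equation*}
0.97\cdot0.0091\Big(\frac1{2.04}+\frac1{6.04}+\frac1{10.04}\Big)g^2\ge0.0066g^2.
\end{equation*}
Negative harmonics occur only in $\bm a-\bm a^0$, and $\nu=-3$ occurs only in its $z$ component.
Since $X^2\le4.06g^2$ and $X>-1.35$, they subtract at most
\begin{equation*}
4.06\Big(\frac{0.004^2}{0.52}+\frac{0.003^2+0.015^2}{3.1}\Big)g^2\le0.0005g^2.
\end{equation*}
Altogether $S(E)\ge0.0109g^2\ge E$.
Hence $g^2/100\le U<0.25$, which proves (ii).
Kinetic energy is nonnegative, so any state confined to this adiabatic channel outside $R_*$ has positive energy.
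The channel therefore supports no field-linked bound state, for any mass or dipole moment.

A barrier does not by itself exclude loss, since the molecules can also leave through nonadiabatic transitions.
To prove (iii), we construct an almost conserved observable that counts pairs in the shielded channel.
With $\bm r=\bm R/R_C$ and $\bm p=-i\eta\nabla$, the Hamiltonian outside $R_*$ is $H=p^2+M(\bm r)$.
Inside, we allow any dynamics that conserves or absorbs probability.

We use the following result of space-adiabatic perturbation theory~\cite{EW,MS,PST}.
Let $U(\bm r)$ be an isolated eigenvalue of a smooth family $M(\bm r)$, with projector $P(\bm r)$, and let $\star$ denote the Moyal product of Weyl symbols.
Then there is a formal series $\Pi=P+\sum_{j\ge1}\eta^j\Pi_j(\bm r,\bm p)$ such that
\begin{equation}
\Pi\star\Pi=\Pi=\Pi^\dagger,\qquad H\star\Pi=\Pi\star H.
\end{equation}
The construction is local in $\bm r$.
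Each $\Pi_j$ is a polynomial in $\bm p$ built from $P$, the reduced resolvent of $M$, and derivatives of $M$.
Every term contains a factor $P$ and at least one such derivative.
By (i) and (ii), the result applies for $R>R_*$, with bounds that are uniform in $\xi$ and in the phases.

On the range of $\Pi$, the leading symbol of $H$ is the scalar $\lambda=p^2+U$.
A Neumann series starting from $\Pi\star(z-\lambda)^{-1}\star\Pi$ gives the formal inverse of $z-H$ on this range.
It has the form $\sum_{j,l}\eta^jb_{jl}(z-\lambda)^{-l-1}$, with finitely many $l\ge0$ for each $j$ and with $b_{jl}$ independent of $z$, and it commutes with $H$.
Choose a smooth function $\chi\ge0$ that equals one on $[0,E_1]$ and has compact support below $U_*$, and set
\begin{equation}
A=\sum_{j,l}\eta^j\,b_{jl}\,\frac{\chi^{(l)}(\lambda)}{l!}=\chi(\lambda)P+O(\eta).
\end{equation}
The replacement $(z-\lambda)^{-l-1}\to\chi^{(l)}(\lambda)/l!$ respects differentiation, and distinct powers of $z-\lambda$ are linearly independent.
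Hence $A$ also commutes with $H$ to all orders.
Every term of $A$ is supported where $p^2+U<U_*$.
This support is bounded in $\bm p$ and, because the barrier is closed, stays a fixed distance from the sphere $R=R_*$.

We truncate $A$ at order $J$ and quantize it.
We then multiply on both sides by a smooth cutoff that equals one near the support and vanishes near and inside the sphere.
The resulting operator $\hat A$ is insensitive to the inner region, and the cutoff adds only $O(\eta^\infty)$ to $[H,\hat A]$ in trace norm.
The rest of this commutator has a symbol of order $\eta^{J+1}$ that is trace class in the internal space and decreases rapidly in $\bm p$.
Each of its terms contains a derivative of $M$, so the symbol and its derivatives are $O(r^{-4})$ and hence integrable.
The trace norm of a Weyl operator in three dimensions is bounded by a constant times $\eta^{-3}$ times the $L^1$ norms of finitely many derivatives of its symbol~\cite{DS}.
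Thus
\begin{equation}
\|[H,\hat A]\|_{\rm tr}\le C'_J\,\eta^{J-2}.
\label{eq:trace}
\end{equation}

Let $\Psi_{E\beta}$ be the scattering state with an energy-normalized incoming wave in partial wave $\beta$ of the entrance channel, and let $\mathcal P_\beta(E)$ be its loss probability.
At infinity, $\hat A$ reduces to $\chi(p^2)$ in the entrance channel and to zero in all others.
With the time evolution written as $e^{-iHt/\eta}$, the incoming flux of $\hat A$ is $\chi(E)/2\pi\eta$.
The outgoing flux is $1-\mathcal P_\beta$ times this, and no flux of $\hat A$ crosses $R_*$.
The difference must be supplied by the source $i[H,\hat A]/\eta$, so
\begin{equation}
\chi(E)\,\mathcal P_\beta(E)=-2\pi\langle\Psi_{E\beta}|i[H,\hat A]|\Psi_{E\beta}\rangle.
\end{equation}
Since probability is never created, $\sum_\beta\int dE\,|\Psi_{E\beta}\rangle\langle\Psi_{E\beta}|\le1$.
Summing over $\beta$ and integrating over $E$ gives
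$\int\chi\,\mathcal N\,dE\le2\pi\|[H,\hat A]\|_{\rm tr}$.
Together with Eq.~\eqref{eq:trace}, this proves (iii).

The last step is in the spirit of quantum transition-state bounds~\cite{Pechukas}.
Exponentially small inelastic scattering is known for analytic potentials that are gapped everywhere~\cite{BM}, whereas the present argument needs a gap only outside the barrier and permits resonances inside it.
At fixed temperature, collisions below $E_1$ contribute at most a constant times $\Delta\int_0^{E_1}\mathcal N\,dE$ to the rate coefficient.
This falls faster than any power of $\Delta$, and hence of the Rabi frequencies.
Collisions above $E_1$ have a Boltzmann weight that is exponentially small in $\Delta$.

We next ask how well the auxiliary tone must be aligned.
For arbitrary polarizations and amplitudes of order $t\ll1$, we have $L=D+E+O(t^2)$.
Uniformly for $g\le0.8$, the entrance channel is then isolated, and Eq.~\eqref{eq:secular} gives
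\begin{equation}
U=2g\sum_kt_k^2\Big[\frac{1-w_k}{1-g/D_k}-\frac{2w_k}{1+2g/D_k}\Big]+O(t^4).
\label{eq:weak}
\end{equation}
Take two tones with $t_2^2=1.5t_1^2$, at $g=0.8$.
The sum is at least $t_1^2(6.785-\kappa_1w_1-\kappa_2w_2)$, with $\kappa_1=5.770$ and $\kappa_2=4.059$.
If tone 2 is tilted from the normal by an angle $\theta$, then $|\bm e_1^\dagger\bm e_2|\le\sin\theta$.
The quantity $\kappa_1w_1+\kappa_2w_2$ is bounded by the largest eigenvalue of $\sum_k\kappa_k\bm e_k\bm e_k^\dagger$, which is at most
\begin{equation*}
\tfrac12(\kappa_1+\kappa_2)+\big[\tfrac14(\kappa_1-\kappa_2)^2+\kappa_1\kappa_2\sin^2\theta\big]^{1/2}.
\end{equation*}
This is below $6.78$ for $\theta\le20^\circ$.
For sufficiently weak dressing, the barrier therefore stays closed and Eq.~\eqref{eq:loss} holds below it, for any tilt up to $20^\circ$ and any $\xi$.
The barrier does become low at the end of this range.

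For linearly polarized tones without a static field, the number of polarization directions cannot be reduced.
If all tones share one direction $\bm e$, a collision along $\bm e$ involves only $|0\rangle$ and $|\bm e\rangle$, where $T=-2$.
Then $dU/dg\le0$ for as long as $U$ is isolated, so the hole known for one tone~\cite{KH19} persists for every periodic waveform.
With two directions, $\bm a$ lies in a plane.
The first-order interaction is then positive along the normal and has zero angular average, so it is attractive somewhere.
Two directions are thus necessary to close the barrier, and three to remove the well.

To give a scale, take $\Delta=2\pi\times25$~MHz.
The two-tone scheme then uses Rabi frequencies of 5 and 26~MHz and has a barrier above 4~$\mu$K.
The three-tone scheme uses at most 54~MHz, and has a barrier above 5~$\mu$K and a gap of at least 2.5~MHz.
The detunings are at most 225~MHz, compared with the 3.5~GHz transition of NaCs, for which $\eta\approx0.05$.

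These settings were chosen to make the estimates simple and are not optimized.
Equation~\eqref{eq:loss} is asymptotic, its constants have not been evaluated, and for a given species the model requires $9\Delta\ll2b$.
At $\eta\approx0.05$, the barriers proved here do not by themselves make tunneling negligible.
We therefore claim no numerical rate coefficient, and no improvement on the rates computed in Refs.~\cite{Karman20,Wang}.
That comparison calls for coupled-channels calculations, including stronger dressing.
For three orthogonal linear tones, the condition $t_1=t_2=t_3$ cancels the first-order interaction exactly at any dressing strength, and provides a starting point.

In summary, microwave shielding requires neither a circular polarization component nor a static field.
One linear auxiliary tone gives a closed barrier, free of curve crossings, with the same settings at every ellipticity.
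A second makes the potential positive everywhere outside the barrier, even when all three tones are linear.
Neither scheme requires the relative phases of the antennas to be adjusted, and in both the energy-integrated loss below the barrier vanishes to all orders in the adiabatic parameter.

\begin{thebibliography}{99}
\bibitem{review} P. D. Gregory and S. L. Cornish, arXiv:2611.05040.
\bibitem{Schindewolf} A. Schindewolf \emph{et al.}, Nature \textbf{607}, 677 (2022).
\bibitem{Bigagli} N. Bigagli \emph{et al.}, Nature \textbf{631}, 289 (2024).
\bibitem{Quemener} G. Qu\'em\'ener and J. L. Bohn, Phys. Rev. A \textbf{93}, 012704 (2016).
\bibitem{KH18} T. Karman and J. M. Hutson, Phys. Rev. Lett. \textbf{121}, 163401 (2018).
\bibitem{Lassabliere} L. Lassabli\`ere and G. Qu\'em\'ener, Phys. Rev. Lett. \textbf{121}, 163402 (2018).
\bibitem{Stevenson} I. Stevenson \emph{et al.}, Phys. Rev. Lett. \textbf{133}, 263402 (2024).
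\bibitem{Gorshkov} A. V. Gorshkov \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 073201 (2008).
\bibitem{Double} T. Karman, N. Bigagli, W. Yuan, S. Zhang, I. Stevenson, and S. Will, PRX Quantum \textbf{6}, 020358 (2025).
\bibitem{Dutta} J. Dutta and J. M. Hutson, arXiv:2607.02470.
\bibitem{KH19} T. Karman and J. M. Hutson, Phys. Rev. A \textbf{100}, 052704 (2019).
\bibitem{Karman20} T. Karman, \emph{Microwave shielding with far-from-circular polarization}, arXiv:1912.07562.
\bibitem{Wang} R. R. W. Wang, C. H. Nunez, C. Williams, A. Younes, L. Du, H. R. Sadeghpour, and K.-K. Ni, arXiv:2608.20332.
\bibitem{Deng} F. Deng, X. Hu, S. Yi, and T. Shi, arXiv:2607.03179.
\bibitem{Sambe} H. Sambe, Phys. Rev. A \textbf{7}, 2203 (1973).
\bibitem{EW} C. Emmrich and A. Weinstein, Commun. Math. Phys. \textbf{176}, 701 (1996).
\bibitem{MS} A. Martinez and V. Sordoni, C. R. Math. Acad. Sci. Paris \textbf{334}, 185 (2002).
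\bibitem{PST} G. Panati, H. Spohn, and S. Teufel, Adv. Theor. Math. Phys. \textbf{7}, 145 (2003); see also arXiv:0712.4369, Sec.~2.2.
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chaps.~7--9.
\bibitem{Pechukas} F. J. McLafferty and P. Pechukas, Chem. Phys. Lett. \textbf{27}, 511 (1974).
\bibitem{BM} M. Benchaou and A. Martinez, Ann. Inst. Henri Poincar\'e A \textbf{71}, 561 (1999).
\end{thebibliography}
\end{document}
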